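\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{torus}[theorem]{The algebraic torus theorem}
\newtheorem{divergence}[theorem]{The divergence lemma}
\newtheorem{comparison}[theorem]{The comparison lemma}
\newtheorem{isolation}[theorem]{The isolation theorem}
\newtheorem{propagation}[theorem]{The propagation lemma}
\newtheorem{splitting}[theorem]{The splitting lemma}

\theoremstyle{definition}
\newtheorem{definitions}[theorem]{Definitions}
\newtheorem{hypotheses}[theorem]{Hypotheses}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cle}{\preceq}
\newcommand{\ncle}{\not\preceq}
\newcommand{\gen}[1]{\langle#1\rangle}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

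\title{The algebraic torus theorem\\ for totally disconnected groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a compactly generated, totally disconnected, locally compact group. Call a closed subgroup \emph{almost polycyclic} if it has a compact, relatively open, normal subgroup with virtually polycyclic quotient. We prove that, if some such subgroup coarsely separates $G$, then either $G$ splits over an \emph{open} almost polycyclic subgroup, or $G$ has a compact open normal subgroup whose quotient is virtually polycyclic or (virtually polycyclic)-by-Fuchsian. Neither compact presentability nor unimodularity is assumed. The result extends both the Stallings--Abels theorem on ends and the algebraic torus theorem of Dunwoody and Swenson.

The main step shows that a minimal separating almost polycyclic subgroup is virtually cocompact in an open one. Examples show that this fails for metabelian subgroups, and in Lie groups.
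\end{abstract}

\section{Outline}

In all that follows, $G$ is a compactly generated, totally disconnected, locally compact group, and VPC abbreviates `virtually polycyclic'.

\begin{definitions}\label{def:basic}
Let $X$ be a \emph{Cayley--Abels graph} for $G$: a connected, locally finite graph on which $G$ acts vertex-transitively with compact open vertex stabilizers. We identify $X$ with its vertex set and fix $o\in X$. We write $B_r(x)$ for balls and $N_r(Y)$ for neighbourhoods.

For $Y,Z\subseteq X$, write $Y\cle Z$ if $Y\subseteq N_r(Z)$ for some $r$, and $Y\approx Z$ if $Y\cle Z\cle Y$. For $A\subseteq X$, let $A^*=X-A$, let $\delta A$ be the set of edges joining $A$ to $A^*$, and let $\partial A$ be the set of ends of those edges.

A subgroup $H$ of $G$ \emph{separates} if there is a set $A$ with $\partial A\cle Ho$, $A\ncle Ho$ and $A^*\ncle Ho$. This does not depend on $X$ or $o$. When $G$ is discrete, it says that some subgroup $L$ of $H$ has $e(G,L)\ge2$.

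We say that $G$ \emph{splits over} an open subgroup $L$ if $G$ acts on a tree, without inversions and without a fixed vertex, with edge set $G/L$.

A locally compact group is \emph{almost polycyclic} if it has a compact open normal subgroup with VPC quotient. Its \emph{length} is the Hirsch length of that quotient. Such a group has a largest compact normal subgroup, and the class is closed under closed subgroups and under extensions by discrete VPC groups.

A discrete group is \emph{exceptional} if it is VPC, or has a VPC normal subgroup with Fuchsian quotient. Fuchsian groups may reverse orientation.
\hfill\qed
\end{definitions}

Our aim is to remove discreteness from the following theorem.

\begin{torus}[Dunwoody--Swenson \cite{DS}]\label{thm:DS}
Let $\Gamma$ be a finitely generated group with a VPC subgroup $L$ of Hirsch length $n$ such that $e(\Gamma,L)\ge 2$. Then $\Gamma$ is exceptional, or splits over a VPC subgroup of Hirsch length at most $n$.\hfill\qed
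\end{torus}

Dicks and Dunwoody \cite{DD,DDretracts} turn almost invariant sets into trees. Their theory of finite cuts applies to any group acting on any connected graph. In particular it yields Abels' version \cite{Abels} of Stallings' theorem: if a compact subgroup separates, then $G$ splits over a compact open subgroup. The topology causes no trouble there, because a finite cut has an open stabilizer.

An infinite cut need not have one. A compact open subgroup may move it to uncountably many different positions, and then the translates do not even form a space with walls. We prove that this cannot happen for minimal polycyclic cuts, and deduce the following, which is Theorem~\ref{thm:main}.

\begin{quote}\itshape
If a closed almost polycyclic subgroup of length $n$ separates, then either $G$ splits over an open almost polycyclic subgroup of length at most $n$, or $G$ has a compact open normal subgroup with exceptional quotient.
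\end{quote}

\noindent So, modulo compact normal subgroups, no new exceptions appear among non-discrete groups. Theorem~\ref{thm:DS} is used in the proof and is not reproved.

The closest earlier results known to me, apart from those above, concern quasi-isometries. Papasoglu \cite{P05} showed that splittings of one-ended finitely presented groups over two-ended subgroups are geometric, outside the virtual surface groups. Higher-dimensional results, under hypotheses on the vertex groups or homological finiteness hypotheses, are in \cite{Margolis,MSW,P07}. Without finite presentation a separating quasi-line does not force a splitting over a two-ended group \cite{P12}. Our theorem needs no finiteness beyond compact generation, but it does need the separating set to be an orbit. It does not settle whether such splittings are preserved by quasi-isometries between arbitrary finitely generated groups.

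Section~\ref{sec:walls} collects facts about minimal separating subgroups. In Section~\ref{sec:isolation} we replace a closed separating subgroup by an open one. Willis' theory shows that the only obstruction is a Cantor set of half-flats with a common boundary. Separation orders these linearly, and Haar measure forbids such an order.

Sections~\ref{sec:crossing} and~\ref{sec:trees} study crossing and build trees. The division into crossing components follows Bowditch \cite{Bowditch} and Scott--Swarup \cite{SS}. The use of corners and structure trees descends from Kropholler \cite{Kropholler} and Dunwoody--Roller \cite{DR}; see also Petrosyan's recent proof of Kropholler's conjecture \cite{Petrosyan}. The additional point here is that crossing forces discreteness. Section~\ref{sec:main} proves the main result, Section~\ref{sec:applications} gives applications, and Section~\ref{sec:examples} gives examples.

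\section{Walls}\label{sec:walls}

\begin{definitions}
A set $A\subseteq X$ is \emph{thick} if it contains balls of every radius, and \emph{thin} otherwise. A thin set $A$ satisfies $A\cle\partial A$. We call $A$ a \emph{wall} if $A$ and $A^*$ are thick, and a \emph{wall of} $Y$ if moreover $\partial A\cle Y$.

A subgroup $H$ is \emph{minimal} if it separates, and $Lo\approx Ho$ for every separating subgroup $L$ of $H$. By induction on length, every separating closed almost polycyclic subgroup contains a minimal closed subgroup.
\hfill\qed
\end{definitions}

\begin{hypotheses}\label{hyp:walls}
Let $H$ be a minimal subgroup of $G$, and let $Y=Ho$.\hfill\qed
\end{hypotheses}

\begin{lemma}\label{lem:deep}
Assume Hypotheses~\ref{hyp:walls}. Let $N\cle Y$ be nonempty and $H$-invariant, and call a component $D$ of $X-N$ \emph{deep} if $D\ncle Y$.
\begin{enumerate}[\normalfont(i)]
\item The number of deep components is finite and nonzero. For each $t$ there is an $R$ such that every $B_R(y)$, $y\in Y$, contains a $t$-ball in each deep component.
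\item Every thick set $A$ with $\partial A\subseteq N$ contains a deep component.
\end{enumerate}
\end{lemma}

\begin{proof}
There are finitely many $H$-orbits in $\delta N$. Hence there are finitely many $H$-orbits of components $D$, and $H_D$ has finitely many orbits on $\partial D$. So the union of the components which are not deep is $\cle Y$. As $X\ncle Y$, there is a deep one.

Let $D$ be deep. If $Y\ncle H_Do$, then the set $D$ shows that $H_D$ separates, contrary to minimality. Thus $Y\cle\partial D$. All $H$-translates of $D$ therefore meet one fixed ball, and there are finitely many of them. Each deep component contains a $t$-ball. Choosing $R$ for $y=o$ and translating by $H$ proves (i).

In (ii), every component lies in $A$ or in $A^*$. If no deep one lies in $A$, then $A\cle Y$. Being thick, $A$ then contains arbitrarily large balls centred in $Y$, which contradicts (i).
\end{proof}

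\begin{corollary}\label{cor:wall}
Assume Hypotheses~\ref{hyp:walls}, and let $A$ be a wall of $Y$.
\begin{enumerate}[\normalfont(i)]
\item For each $t$ there is an $R$ such that every $B_R(y)$, $y\in Y$, contains a $t$-ball in $A$ and a $t$-ball in $A^*$. In particular, $\partial A\approx Y$.
\item If $A'\triangle A\cle Y$, then $A'$ is a wall of $Y$.
\item If $E$ is thick, then $E\cap A$ or $E\cap A^*$ is thick.
\end{enumerate}
\end{corollary}

\begin{proof}
For a suitable $N$, both $A$ and $A^*$ contain deep components. This gives (i) and (ii). For (iii), fix $t$ and take a very large ball in $E$. Either the concentric $t$-ball misses $\partial A$, or the centre is near $Y$ and (i) applies.
\end{proof}

\section{Isolation}\label{sec:isolation}

We need two results from Willis' theory. A subgroup of $G$ is \emph{flat} if one compact open subgroup is tidy for all its elements. First, a subgroup of $G$ which is polycyclic modulo a compact normal subgroup has a flat subgroup of finite index \cite[Theorem~4.13]{SW}. Second, let $P$ be finitely generated and flat. Then, by \cite{Willis} (see also \cite[Section~4]{SW}), either $P$ normalizes a compact open subgroup or the following holds.

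\begin{quote}
$(\dagger)$ There are a surjective homomorphism $\rho\colon P\to\Z$ and compact subgroups $W_j$ of $G$, for $j\in\Z$, such that $pW_jp^{-1}=W_{j+\rho(p)}$ for all $p\in P$, each $W_j$ is a proper subgroup of finite index in $W_{j+1}$, and $W_\infty:=\bigcup_jW_j$ is closed.
\end{quote}

Let $H$ be a closed almost polycyclic subgroup, with largest compact normal subgroup $K$. Inside a flat subgroup of finite index, choose a finitely generated $P$ whose image in $H/K$ is torsion-free, polycyclic and of finite index. Then $Po\approx Ho$. The subgroup $P^c:=P\cap K$ consists of the elements of $P$ with bounded orbits, and relatively compact subsets of $P$ have finite image in $P/P^c$. We shall show that the following hypotheses are contradictory.

\begin{hypotheses}\label{hyp:willis}
Let $H$ and $P$ be as above. Suppose that $H$, and hence $P$, is minimal, and that $(\dagger)$ holds. Put
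\[
Y=Po,\qquad M=(\ker\rho)o,\qquad W_{-\infty}=\textstyle\bigcap_jW_j,\qquad P_{\le j}=\{p\in P\mid\rho(p)\le j\}.
\]
For $u\in W_0$ and $p\in\ker\rho$ we have $upo\in pW_0o$. Hence $uM\approx M$.\hfill\qed
\end{hypotheses}

\begin{divergence}\label{lem:diverge}
Assume Hypotheses~\ref{hyp:willis}. Then $\rho(P^c)=0$. If $u\in W_0-W_{-\infty}$ and $F\subseteq X$ is finite, then there is an $m$ such that $upF\cap qF=\emptyset$ whenever $p,q\in P$ and $\min(\rho(p),\rho(q))\le -m$.
\end{divergence}

\begin{proof}
By Baire's theorem some $W_j$, and hence every $W_j$, is open in $W_\infty$. So every compact subset of $W_\infty$ lies in some $W_j$, and $W_\infty$ is not compact.

Suppose that $x=wp$ has bounded orbits, where $w\in W_j$ and $p\in P$. If $\rho(p)>0$, then $W_\infty=\bigcup_{k\ge0}x^kW_jx^{-k}$ is relatively compact, which is false. Considering $x^{-1}$ as well, we get $\rho(p)=0$. Then $p$ normalizes $W_j$, so $p^k\in W_jx^k$ for all $k$, and $p\in P^c$.

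In particular $\rho(P^c)=0$. Since $W_\infty\cap P\le P^c$, there is a natural homomorphism $W_\infty P\to P/P^c$, and we have shown that it is trivial on $G_o\cap W_\infty P$. It therefore takes finitely many values on each relatively compact set.

If $upF$ meets $qF$, then $q^{-1}up$ lies in a fixed compact set. Hence $q^{-1}p$ lies in finitely many cosets of $P^c$. Thus $\rho(p)-\rho(q)$ is bounded, and $p^{-1}up$ lies in a fixed compact subset of $W_\infty$, say in $W_j$. So $u\in W_{j+\rho(p)}$. As $u\notin W_{-\infty}$, this bounds $\rho(p)$ from below.
\end{proof}

Since $\rho(P^c)=0$, a bound on $d(po,qo)$ gives a bound on $|\rho(p)-\rho(q)|$. In particular $Y\ncle P_{\le0}o$, and $d(po,M)\to\infty$ as $|\rho(p)|\to\infty$.

Choose a finite $W_0$-invariant set $F_0\ni o$ so large that $X-PF_0$ has at least two deep components, and let $A$ be one of them. It is a wall of $Y$. The group $W_{-\infty}$ preserves every $pF_0$, so it permutes the deep components.

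Let $\Sigma\subseteq P$ consist of an element of $\rho^{-1}(1)$ and finitely many elements generating $\ker\rho$ modulo $P^c$. Choose a finite, connected, $W_0P^c$-invariant set $F\supseteq N_1(F_0)$ so large that $F\cap sF$ meets every deep component for each $s\in\Sigma$. Every edge of $\delta A$ lies in some $pF$, and every $P_{\le j}F$ is connected. If $\rho(p)\ge0$, then $pF$ is $W_0$-invariant. Finally choose $l\ge0$ such that each element of $W_{-l}$ agrees on $F$ with an element of $W_{-\infty}$; this is possible by compactness. Define a closed subgroup of $W_0$ by
\[
Q=\{u\in W_0\mid uA\cap pF=A\cap pF\text{ whenever }\rho(p)\ge l\},
\]
and put $Q_0=Q\cap W_{-\infty}$.

\begin{lemma}\label{lem:Q}
Under Hypotheses~\ref{hyp:willis}, $Q_0$ has infinite index in $Q$.
\end{lemma}

\begin{proof}
Let $u\in W_0$. If $\rho(p)\ge l$, then $p^{-1}up\in W_{-l}$, so $u$ agrees on $pF$ with some $v_p\in W_{-\infty}$. Thus $uA\cap pF=v_pA\cap pF$. Distinct deep components are disjoint, and all of them meet $pF\cap psF$ for $s\in\Sigma$. Hence the deep component $v_pA$ depends only on $pP^c$, and $v_pA=v_{ps}A$. By the choice of $\Sigma$, it is a component $vA$, $v\in W_{-\infty}$, independent of $p$. Then $v^{-1}u\in Q$. So $W_0=W_{-\infty}Q$, and $W_{-\infty}$ has infinite index in $W_0$.
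\end{proof}

The next argument compares three half-flats with a common boundary, a configuration familiar from \cite{MSW,P07}.

\begin{comparison}\label{lem:compare}
Assume Hypotheses~\ref{hyp:willis}. If $u\in Q-Q_0$, then exactly one of $A-uA$ and $uA-A$ is $\cle M$.
\end{comparison}

\begin{proof}
Take $m$ from Lemma~\ref{lem:diverge}, and put $Z=P_{\le-m}F$. The connected set $Z$ misses $\partial(uA)$, so it lies in $uA$ or in $uA^*$. Similarly $uZ$ lies in $A$ or in $A^*$. Name the two differences $C$ and $C'$ so that $C=A-uA$ if $Z\subseteq uA^*$, and $C=uA-A$ otherwise. Then $C'$ misses $Z$, and at most one of $C$, $C'$ meets $uZ$. Both have thick complements.

Each edge of $\delta C\cup\delta C'$ lies in some $pF$ or $upF$. When $\rho(p)\ge l$, these two sets coincide and miss $C\cup C'$. The union of those with $-m<\rho(p)<l$ is $\cle M$. So, apart from edges within bounded distance of $M$, every edge of $\delta C\cup\delta C'$ lies inside $Z$ or inside $uZ$.

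Fix $R$. If $\rho(p)$ is sufficiently negative, then $B_R(po)$ meets $Z$ and, by Lemma~\ref{lem:diverge}, misses $\partial(uA)$. On this ball, $C$ agrees with $A$ or with $A^*$. By Corollary~\ref{cor:wall}(i), $C$ is thick and $C\ncle M$.

If $C$ missed $uZ$, it would be a wall of $Y$ with $\partial C\cle P_{\le0}o$, contrary to Corollary~\ref{cor:wall}(i). Hence $C'$ misses both $Z$ and $uZ$, and $\partial C'\cle M$. By the same corollary $C'$ is not a wall. So it is thin, and $C'\cle M$.
\end{proof}

\begin{isolation}\label{thm:isolation}
Let $H$ be a minimal, closed, almost polycyclic subgroup of $G$. Then some finite-index subgroup of $H$ is cocompact in an open almost polycyclic subgroup of $G$. The latter is minimal and has the same length as $H$.
\end{isolation}

\begin{proof}
Choose $P$ as above, and suppose that Hypotheses~\ref{hyp:willis} hold. For $u,v\in Q$, write $u<v$ if
\[
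uA-vA\cle M\quad\text{and}\quad vA-uA\ncle M.
\]
This is a strict partial order. It is invariant under left multiplication, since $uM\approx M$ for $u\in Q$. It is Borel, since each condition $uA-vA\subseteq N_r(M)$ is closed. By Lemma~\ref{lem:compare}, $u$ and $v$ are comparable unless $u^{-1}v\in Q_0$. By Lemma~\ref{lem:Q}, $Q_0$ is a null set for the Haar probability measure of $Q$.

Let $u,v,w$ be independent Haar-random elements of $Q$. Almost surely they are pairwise comparable. By symmetry,
\[
\Pr(v<u)=\tfrac12,\qquad \Pr(v<u\text{ and }w<u)=\tfrac13 .
\]
But the events $v<u$ and $w<u$ depend only on $u^{-1}v$ and $u^{-1}w$ respectively, and these elements are independent. So the second probability is $\frac14$, a contradiction.

Therefore $P$ normalizes a compact open subgroup $U$. The group $PU$ is open and almost polycyclic of the same length as $H$, because $P\cap U$ has finite index in $P^c$. The subgroup $H\cap PU$ is open and cocompact in $H$, so has finite index, and it is cocompact in $PU$. Finally, each $L\le PU$ satisfies $Lo\approx(P\cap LU)o$, so $PU$ is minimal.
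\end{proof}

\section{Crossing}\label{sec:crossing}

By Theorem~\ref{thm:isolation}, after passing to a subgroup of finite index and changing the Cayley--Abels graph, we may work in the following setting.

\begin{hypotheses}\label{hyp:open}
Let $H$ be a minimal open subgroup of $G$, with a compact open normal subgroup $U$ such that $H/U$ is polycyclic. Let $X=G/U$, let $o$ be the trivial coset, and let $Y=Ho$.

The translates of $Y$ are called \emph{sheets}. They partition $X$, and $Y_x$ denotes the sheet containing $x$. We write $H_{Y'}$ for the stabilizer of a sheet $Y'$. Fix $r$ such that $N_r(Y)$ is connected.

Sheets $Y'$ and $Y''$ are \emph{parallel} if $Y'\approx Y''$. By Corollary~\ref{cor:wall}(i), this follows from $Y'\cle Y''$. Put $G_{[Y]}=\{g\in G\mid gY\approx Y\}$.

If $A$ is a wall of $Y$, we say that a sheet $Y'$ \emph{enters} $A$ if $Y'\cap A\ncle Y$.\hfill\qed
\end{hypotheses}

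These hypotheses are in force throughout this section and the next. Statements about $Y$ apply to every sheet, by translation.

We use two standard observations. Open subgroups $L,L'$ with $Lo\approx L'o$ are commensurable. Also, $H_Y\cap H_{Y'}$ has finitely many orbits on $N_t(Y)\cap N_t(Y')$, because $H_Y$ has finitely many orbits of pairs $(x,Y'')$ with $x\in N_t(Y)\cap N_t(Y'')$.

\begin{lemma}\label{lem:enter}
Let $A$ and $A'$ be walls of non-parallel sheets $Y$ and $Y'$. Then $Y'$ enters $A$ if and only if $A\cap A'$ and $A\cap A'^*$ are both thick.
\end{lemma}

\begin{proof}
If $Y'$ enters $A$, apply Corollary~\ref{cor:wall}(i) to $A'$ at points of $Y'\cap A$ far from $Y$. If it does not, then both intersections have boundary $\cle Y$. Were both thick, both would be walls of $Y$. Corollary~\ref{cor:wall}(i) would then give $Y\cle\partial A'\cle Y'$, and the sheets would be parallel.
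\end{proof}

\begin{definitions}
Non-parallel sheets $Y$ and $Y'$, with walls $A$ and $A'$, \emph{cross} if all four intersections of $A$ or $A^*$ with $A'$ or $A'^*$ are thick. By Lemma~\ref{lem:enter}, this means that $Y'$ enters both $A$ and $A^*$. So the relation does not depend on $A'$ or, by symmetry, on $A$. It depends only on the parallel classes.

If $Y'$ neither crosses nor is parallel to $Y$, it enters exactly one of $A$, $A^*$, and we say that it \emph{lies in} that one.

Call sheets \emph{equivalent} if they are joined by a finite chain in which consecutive sheets cross or are parallel. Let $S$ be the stabilizer of the equivalence class of $Y$. Then $S\ge G_{[Y]}$, and the union of the sheets in this class is $So$.\hfill\qed
\end{definitions}

\begin{lemma}\label{lem:side}
Let $A$ be a wall of $Y$, and let $Y'$ be a sheet which is not equivalent to $Y$ and lies in $A$.
\begin{enumerate}[\normalfont(i)]
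\item Every sheet equivalent to $Y'$ lies in $A$.
\item If $Y'$ enters a wall $B$ of some sheet, then $A\cap B$ is thick.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:enter}, some wall $A'$ of $Y'$ has $A'\cap A^*$ thin.

For (i), it is enough to consider a sheet $Y''$ crossing $Y'$. If it lay in $A^*$, some wall $A''$ of $Y''$ would have $A''\cap A$ thin. The thick set $A'\cap A''$ would then contradict Corollary~\ref{cor:wall}(iii).

In (ii), $A'\cap B$ is thick by Lemma~\ref{lem:enter}. By Corollary~\ref{cor:wall}(iii), so is $A'\cap B\cap A$.
\end{proof}

We next use a known property of polycyclic groups, going back to Houghton \cite{Houghton}: \emph{a separating subgroup of a polycyclic group is commensurable with the kernel of a homomorphism from a finite-index subgroup onto $\Z$.} Indeed, it contains a subgroup $L$ with at least two relative ends. Subgroups of polycyclic groups are separable, so by \cite[Theorem~4.1]{Scott} a finite-index subgroup splits over $L$. The tree of any splitting of a polycyclic group is a line.

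\begin{definitions}\label{def:halves}
Suppose that $Y'$ crosses $Y$, and put $M=(H_Y\cap H_{Y'})o$. The group $H_{Y'}$ induces a simply transitive polycyclic group on $Y'$. The trace on $Y'$ of a wall of $Y$ shows that the image of $H_Y\cap H_{Y'}$ separates that group. So there are a finite-index subgroup $P'$ and a surjection $\rho\colon P'\to\Z$ with $M\approx(\ker\rho)y'$, where $y'\in Y'$. The \emph{halves} of $Y'$ are
\[
Y'_\pm=\{py'\mid p\in P',\ \pm\rho(p)\ge0\}.
\]
A half is \emph{eventually in} a set $E$ if, for every $t$, we have $B_t(y)\subseteq E$ for all points $y$ of that half sufficiently far from $M$.

Let $Y''$ be any sheet, not parallel to $Y'$, with $M\cle Y''$. The image of $H_{Y'}\cap H_{Y''}$ has infinite index and virtually contains $\ker\rho$, so it is commensurable with $\ker\rho$. Hence $d(py',Y'')\to\infty$ as $|\rho(p)|\to\infty$. As $\ker\rho$ is finitely generated, the sets $\{py'\mid\pm\rho(p)\ge m\}$ are coarsely connected, uniformly in $m$. It follows that, for each wall $E$ of $Y''$, each half of $Y'$ is eventually in $E$ or eventually in $E^*$.\hfill\qed
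\end{definitions}

\begin{lemma}\label{lem:twosides}
Suppose that some sheet crosses $Y$. If $A$ and $B$ are walls of $Y$, then $A\triangle B\cle Y$ or $A\triangle B^*\cle Y$.
\end{lemma}

\begin{proof}
Take $N$ as in Lemma~\ref{lem:deep}, containing $\partial A\cup\partial B$. There are at least two deep components, so each is a wall of $Y$. A crossing sheet enters all of them and has only two halves. So there are exactly two, and $A$ and $B$ each contain exactly one.
\end{proof}

Thus a crossed sheet $Y$ has two \emph{sides}, namely the two classes of its walls modulo sets $\cle Y$. We say that a compact open subgroup $V$ \emph{steadies} $Y$ if $d(y,vy)$ is bounded for $y\in Y$, $v\in V$, and $V$ preserves each side. For example, a subgroup of index at most two in $U$ steadies $Y$.

\begin{propagation}\label{lem:propagate}
Suppose that $H$ has finite index in $G_{[Y]}$ and that $Y'$ crosses $Y$. If $V$ steadies $Y$, then $V$ steadies $Y'$.
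\end{propagation}

\begin{proof}
A deep component has open stabilizer. Intersecting its finitely many $V$-translates, we obtain a $V$-invariant wall $A$ of $Y$. Let $A'$ be a wall of $Y'$, and let $M$ be as in Definitions~\ref{def:halves}. Label the halves so that $Y'_+$, $Y'_-$, $Y_+$, $Y_-$ are eventually in $A$, $A^*$, $A'$, $A'^*$ respectively. For $v\in V$ we have $vM\approx M$, and $vY'_+$, $vY'_-$, $Y_+$, $Y_-$ are eventually in $A$, $A^*$, $vA'$, $vA'^*$ respectively.

The set $Z=Y\cup VY'$ is a finite union of sheets, each of which coarsely contains $M$. For $v,w\in V$, put
\[
E(v,w)=A\cap vA'\cap wA'^*.
\]
If $vY'\approx wY'$, then $E(v,w)\cle Z$ by Lemma~\ref{lem:twosides}, since $Y_+$ is eventually in both $vA'$ and $wA'$.

Suppose that $vY'\not\approx wY'$. We claim that exactly one of $E(v,w)$, $E(w,v)$ is $\cle Z$. Both have thick complement and have boundary $\cle Y\cup vY'\cup wY'$. The four halves $Y_\pm$, $vY'_-$, $wY'_-$ are eventually in the complements of both. The half $vY'_+$ is eventually in $wA'$ or in $wA'^*$. Accordingly, on large balls far out along this half, one of our two sets is empty and the other agrees with $vA'^*$ or $vA'$. Say that the half \emph{carries} the latter set. In the same way $wY'_+$ carries exactly one of the two.

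A carried set is thick, and is $\ncle Z$, because $vY'_+$ and $wY'_+$ diverge from each sheet of $Z$ not parallel to their own. A set carried by $vY'_+$ alone would be a wall of $vY'$ with boundary $\cle vY'_+$, contrary to Corollary~\ref{cor:wall}(i); similarly for $wY'_+$. So one set is carried by both halves. The other has boundary $\cle M$, so it is thin and $\cle M$. This proves the claim.

Write $v\le w$ if $E(v,w)\cle Z$. Since $E(u,w)\subseteq E(u,v)\cup E(v,w)$, this is a left-invariant total preorder on $V$. It induces a total order on the finite set of parallel classes of the sheets $vY'$, on which $V$ acts transitively. So there is only one class. Thus $V\le G_{[Y']}$. Moreover $V$ preserves the sides of $Y'$, as $Y_+$ is eventually in every $vA'$. It coarsely preserves the halves of $Y'$, as it preserves $A$.

It remains to bound the displacement. The quotient of $G_{[Y']}$ by its largest compact normal subgroup is VPC. Choose in it a torsion-free normal subgroup $\Gamma$ of finite index on which $\rho$ is defined, and let $K$ be the kernel of $\rho$ on $\Gamma$. Let $v$ lie in the finite image of $V$. As $v$ has bounded displacement on $M$, it has finitely many $K$-conjugates. So it centralizes a finite-index subgroup $K_1$ of $K$, which we may take to be characteristic in $K$.

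Let $t\in\Gamma$ generate, modulo $K_1$, a characteristic infinite cyclic subgroup of the virtually cyclic group $\Gamma/K_1$. Since $v$ preserves the halves, $vtv^{-1}=tk$ with $k\in K_1$. Then $v^jtv^{-j}=tk^j$ for all $j$, and torsion-freeness gives $k=1$. Thus $v$ centralizes the finite-index subgroup $\gen{K_1,t}$. Hence $V$ has bounded displacement on $Y'$.
\end{proof}

\begin{corollary}\label{cor:discrete}
Suppose that $H$ has finite index in $G_{[Y]}$ and that some sheet crosses $Y$. Then $S$ has a compact open normal subgroup $U_S$ which preserves the sides of $Y$, and $S/U_S$ is finitely generated.
\end{corollary}

\begin{proof}
Let $J$ consist of the elements of $S$ which preserve the parallel class and both sides of every sheet in $So$. It is normal in $S$. By Lemma~\ref{lem:propagate} it contains every subgroup steadying $Y$, so it is open. It lies in $G_{[Y]}$, so it is almost polycyclic. Let $U_S$ be its largest compact normal subgroup.

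If $Y'$ crosses $Y$, then the connected set $N_r(Y')$ meets the boundary of any given wall of $Y$. So the sheets crossing $Y$ form finitely many $H$-orbits. Hence $S$ is generated by $G_{[Y]}$ and finitely many further elements, and is compactly generated.
\end{proof}

\section{Trees}\label{sec:trees}

\begin{definitions}\label{def:periodic}
Two sets are \emph{nested} if one of them or its complement is disjoint from the other or its complement. A wall $C$ is \emph{periodic} if some open subgroup $L$ preserves $C$ and has finitely many orbits on $\partial C$. Then $L$ has finite index in $G_C$, and each finite set meets the boundaries of only finitely many translates of $C$. A wall of $Y$ is periodic exactly when it is preserved by an open subgroup of finite index in $H$. Deep components provide such walls.\hfill\qed
\end{definitions}

We use two theorems from \cite{DD}, for a group $L$ acting on a connected graph.
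\begin{enumerate}[(T1)]
\item Let $C$ be a nonempty proper set of vertices whose $L$-translates are pairwise nested, with each edge in the coboundary of only finitely many of them. Then there are an $L$-tree and an $L$-map from the vertices of the graph to those of the tree such that the half-trees correspond bijectively, by taking preimages, to the translates of $C$ and $C^*$ \cite[Section~II.1]{DD}.
\item The Boolean algebra of vertex sets with finite coboundary is generated by an $L$-invariant family of pairwise nested members \cite[Theorem~II.2.20]{DD}.
\end{enumerate}

\begin{lemma}\label{lem:nest}
Let $A$ be a periodic wall of $Y$. There is a periodic wall $C$ of $Y$ whose $G_{[Y]}$-translates are pairwise nested, and which separates two vertices only if some $G_{[Y]}$-translate of $A$ does.
\end{lemma}

\begin{proof}
Identify vertices of $X$ which are separated by no $G_{[Y]}$-translate of $A$. Discarding loops and multiple edges gives a connected $G_{[Y]}$-graph $\bar X$.

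For each $t\ge r$, the translates whose boundaries meet the connected set $N_t(Y)$ form finitely many $H$-orbits. Each orbit is finite, since the stabilizers of these translates are commensurable with $H$. So $N_t(Y)$ has finite image in $\bar X$. It follows that $H$ has finite orbits on $\bar X$, and that the image of $A$ has finite coboundary.

By (T2), $A$ is a Boolean combination of sets $C_1,\dots,C_k$ pulled back from an invariant nested family of sets with finite coboundary in $\bar X$. Each $\delta C_i$ is covered by the coboundaries of finitely many $G_{[Y]}$-translates of $A$, so $\partial C_i\cle Y$. Each $C_i$ is preserved by an open finite-index subgroup of $H$. If no $C_i$ were a wall, then each $C_i$ or its complement would be $\cle Y$, and the same would hold for $A$. So some $C_i$ is as required.
\end{proof}

\begin{lemma}\label{lem:line}
If some sheet crosses $Y$ and $H$ has infinite index in $G_{[Y]}$, then $G$ is almost polycyclic.
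\end{lemma}

\begin{proof}
Apply (T1) to $G_{[Y]}$ and the wall $C$ of Lemma~\ref{lem:nest}. By Lemma~\ref{lem:twosides}, $Y$ has no three pairwise disjoint walls, so all valences in the tree are at most two. There are infinitely many edges, in one orbit, so the tree is a line. The kernel of the action is $G_C$, which is commensurable with $H$. Hence $G_{[Y]}$ is almost polycyclic.

The preimage of a vertex of the line is the complement of the union of two disjoint walls of $Y$. By Lemma~\ref{lem:twosides} it is $\cle Y$. Thus $X\cle G_{[Y]}o$, and the open subgroup $G_{[Y]}$ has finite index in $G$.
\end{proof}

We now deal with the translates by elements outside $S$.

\begin{definitions}\label{def:cells}
Let $A$ be a periodic wall of $Y$, and put
\[
\tilde A=(A\cap So)\cup\{x\in X-So\mid Y_x\text{ lies in }A\}.
\]
This set is $G_A$-invariant. It agrees with $A$ on each sheet whose $r$-neighbourhood misses $\partial A$. The remaining sheets form finitely many $G_A$-orbits, and on each of them the difference is $\cle Y$. So $\tilde A\triangle A\cle Y$, and $\tilde A$ is a periodic wall of $Y$.

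A \emph{cell} is a maximal set of vertices no two of which are separated by any $s\tilde A$, $s\in S$. The edges joining distinct cells form finitely many $S$-orbits. Hence there are finitely many $S$-orbits of cells $O$, and $S_O$ is open and has finitely many orbits on $\partial O$.

By Lemma~\ref{lem:side}(i), for each $g\in G-S$, the set $gSo$ is contained in a single cell $O(g)$. These cells are called \emph{peripheral}.\hfill\qed
\end{definitions}

\begin{lemma}\label{lem:cover}
For each $g\in G-S$, we have $X=O(g)\cup gO(g^{-1})$. Every peripheral cell is a periodic wall.
\end{lemma}

\begin{proof}
Suppose that $x$ is in neither set. Then there are $s,s'\in S$, a wall $B$ of $sY$ and a wall $B'$ of $gs'Y$ such that
\[
x\in B\cap B',\qquad B\cap gSo=\emptyset,\qquad B'\cap So=\emptyset,
\]
where $B$ is $s\tilde A$ or its complement, and $B'$ is $gs'\tilde A$ or its complement. So $x\notin So\cup gSo$, and therefore $Y_x\subseteq B\cap B'$. By Lemma~\ref{lem:side}(ii), $B\cap B'$ is thick. As $sY$ enters $B'^*$, the set $B\cap B'^*$ is thick too. By Lemma~\ref{lem:enter}, $gs'Y$ enters $B$. This contradicts $B\cap gSo=\emptyset$.

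It follows that $O(g)$ contains $g\tilde A$ or its complement. It is disjoint from $\tilde A$ or its complement. So it is a wall.
\end{proof}

\begin{splitting}\label{lem:split}
Let $C$ be a periodic wall whose $S$-translates are pairwise nested, and suppose that each peripheral cell is contained in $C$ or in $C^*$. Then $G$ splits over $G_C$.
\end{splitting}

\begin{proof}
Let $g\in G-S$. One of $C$, $C^*$ misses $O(g)$, and one of $gC$, $gC^*$ misses $gO(g^{-1})$. These two sets are disjoint by Lemma~\ref{lem:cover}. Thus all the $G$-translates of $C$ are nested, and (T1) gives a $G$-tree with one orbit of edges.

Being thick, each of $C$, $C^*$ contains both ends of some translate of an edge of $\delta C$. So both of the corresponding half-trees contain an edge, and the tree has no vertex of valence one. It is therefore unbounded, and $G$ fixes no point. Subdividing if there are inversions, we obtain the splitting.
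\end{proof}

\section{The main result}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $G$ be a compactly generated, totally disconnected, locally compact group. Suppose that some closed almost polycyclic subgroup of length $n$ separates. Then at least one of the following holds.
\begin{enumerate}[\normalfont(i)]
\item $G$ splits over an open almost polycyclic subgroup of length at most $n$.
\item $G$ has a compact open normal subgroup with exceptional quotient.
\end{enumerate}
\end{theorem}

\begin{proof}
Pass to a minimal closed subgroup and apply Theorem~\ref{thm:isolation}. We may then assume Hypotheses~\ref{hyp:open}, with $H$ of length at most $n$.

Suppose first that no sheet crosses $Y$. Then $S=G_{[Y]}$. Lemma~\ref{lem:nest}, applied to $\tilde A$, gives a periodic wall $C$ of $Y$ which is a union of cells and has nested $S$-translates. By Lemma~\ref{lem:split}, $G$ splits over $G_C$, which is commensurable with $H$.

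Suppose now that some sheet crosses $Y$. By Lemma~\ref{lem:line}, we may assume that $H$ has finite index in $G_{[Y]}$. Take $U_S$ from Corollary~\ref{cor:discrete}, and put $\bar S=S/U_S$. Intersecting finitely many translates, choose the wall $A$ of Definitions~\ref{def:cells} to be $U_S$-invariant. Then $U_S$ preserves every $s\tilde A$, and hence every cell.

Let $O_1,\dots,O_k$ represent the $S$-orbits of peripheral cells, and let $L_i\le\bar S$ be the stabilizer of $O_i$. Here $k=0$ exactly when $S=G$. If some $L_i$ is VPC of Hirsch length at most $n$, then Lemmas~\ref{lem:cover} and~\ref{lem:split}, with $C=O_i$, give (i). Assume that no $L_i$ is of this kind.

We apply Theorem~\ref{thm:DS} to an auxiliary discrete group. Every countable group embeds in a quotient of a cocompact hyperbolic triangle group \cite{Neumann}, and such quotients have Serre's property FA \cite{Serre}. So we may embed $L_i\times F_2\times F_2$ in a finitely generated group $R_i$ with property FA, where $F_2$ is free of rank two. Let $\Gamma$ be obtained from $\bar S$ by amalgamating each $R_i$ along $L_i$. It is finitely generated.

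Let $L\le\bar S$ be the stabilizer of $\tilde A$. It is VPC of Hirsch length at most $n$, and we claim that $e(\Gamma,L)\ge2$. For $x\in X$, let $b(x)\in\mathbb{F}_2[\bar S/L]$ be the sum of the finitely many cosets $sL$ such that $s\tilde A$ separates $o$ from $x$. This depends only on the cell of $x$. The map $c(s)=b(so)$ is a derivation on $\bar S$, and for $s\in L_i$ we have
\[
c(s)=b(O_i)+s\,b(O_i).
\]
Using this formula on $R_i$, we extend $c$ to a derivation $\Gamma\to\mathbb{F}_2[\Gamma/L]$. Let $E$ be the set of $\gamma\in\Gamma$ such that the coset $L$ occurs in $c(\gamma)$. The identity $c(\gamma\gamma')=c(\gamma)+\gamma c(\gamma')$ shows that $LE=E$, and that each $E\triangle E\gamma'$ lies in finitely many right cosets of $L$. A sheet crossing $Y$ is contained in $So$ and enters both $\tilde A$ and $\tilde A^*$. So neither $E\cap\bar S$ nor $\bar S-E$ lies in finitely many such cosets. The claim follows.

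If $k=0$, then $\Gamma=G/U_S$, and Theorem~\ref{thm:DS} gives (i) or (ii).

If $k>0$, then $\Gamma$ contains $F_2\times F_2$ and is not exceptional. So $\Gamma$ acts, without inversions or a fixed vertex, on a tree $T$ whose edge stabilizers are VPC of Hirsch length at most $n$. Each $R_i$ fixes a vertex. As $L_i$ fixes no edge, this is the only vertex fixed by $L_i$. A vertex fixed by $\bar S$ would thus be fixed by $\Gamma$. Hence the finitely generated group $\bar S$ fixes no vertex, and contains a hyperbolic element. Let $e$ be an edge on its axis.

Define an $S$-map $f\colon X\to VT$ as follows. Send each peripheral cell to the vertex fixed by its stabilizer. Any remaining vertices of $X$ lie in $So$, and their stabilizers have finite image in $\bar S$, so $f$ extends to them. An edge of $X$ on which $f$ is not constant either meets $So$ or joins distinct cells. Such edges form finitely many $S$-orbits, so $f$ is Lipschitz.

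Let $C$ be the preimage of one of the half-trees determined by $e$. The image of $f$ goes arbitrarily far into both half-trees, so $C$ is a wall. There are finitely many $S$-orbits of pairs consisting of an edge of $X$ and an edge of $T$ separating the images of its ends. Hence $S_e$ has finitely many orbits on $\partial C$. The group $S_e$ is open and almost polycyclic of length at most $n$, and it has finite index in $G_C$. The $S$-translates of $C$ are nested, and $f$ is constant on peripheral cells. Now Lemma~\ref{lem:split} gives (i).
\end{proof}

\section{Applications}\label{sec:applications}

The automorphism group of a connected, locally finite graph with finitely many orbits of vertices is compactly generated, totally disconnected and locally compact. The graph is equivariantly quasi-isometric to any Cayley--Abels graph of that group. So Theorem~\ref{thm:main} is a theorem about all such graphs. The case $n=1$ is an annulus theorem.

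\begin{corollary}
Let $X$ be a one-ended, connected, locally finite graph with finitely many orbits of vertices. Suppose that the cyclic group generated by some automorphism separates. Then either $\Aut(X)$ splits over a two-ended open subgroup, or it has a compact open normal subgroup whose quotient is virtually a closed surface group.
\end{corollary}

\begin{proof}
Since $X$ is one-ended, no compact subgroup separates. So the cyclic group is infinite and discrete, and in case (i) of Theorem~\ref{thm:main} the edge group has length exactly one. In case (ii), the quotient is a one-ended finitely generated group with a separating cyclic subgroup. Such a group splits over a two-ended subgroup or is virtually a closed surface group \cite{DS,Bowditch}.
\end{proof}

For discrete groups we obtain a torus theorem modulo a commensurated subgroup. When $N$ is trivial it is Theorem~\ref{thm:DS}; for the case $L=N$, compare \cite{DR}.

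\begin{corollary}
Let $N$ be a commensurated subgroup of a finitely generated group $\Gamma$. Suppose that $N\trianglelefteq L\le\Gamma$, that $L/N$ is VPC, and that $L$ separates the locally finite coset graph $\Gamma/N$. Then one of the following holds.
\begin{enumerate}[\normalfont(i)]
\item $\Gamma$ splits over a subgroup which is VPC modulo a normal subgroup commensurable with $N$.
\item $N$ is commensurable with a normal subgroup of $\Gamma$ with exceptional quotient.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $G$ be the closure of the image of $\Gamma$ in the automorphism group of the coset graph. The closure of the image of $N$ is a vertex stabilizer, so that of $L$ is almost polycyclic. Apply Theorem~\ref{thm:main}. The preimage in $\Gamma$ of any compact open subgroup is commensurable with $N$. By density, $\Gamma$ has the same orbits as $G$ on any set with open stabilizers.
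\end{proof}

The next consequence applies to non-uniform lattices as well as uniform ones.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:main}, every lattice $\Gamma$ in $G$ is exceptional, or acts without a fixed vertex on a tree whose edge stabilizers are VPC of Hirsch length at most $n$.
\end{corollary}

\begin{proof}
In case (ii), $\Gamma$ maps with finite kernel onto a finite-index subgroup of an exceptional group. In case (i), the edge stabilizers in $\Gamma$ are discrete subgroups of almost polycyclic groups. If $\Gamma$ fixed a vertex $v$, then the open subgroup $G_v$ would have finite covolume, hence finite index, and $G$ would fix a vertex.
\end{proof}

\section{Three examples}\label{sec:examples}

Let $T$ be the trivalent tree. Along any ray of $T$, the orbits of an open subgroup of $\Aut(T)$ have unbounded size. So no hyperbolic automorphism of $T$ normalizes a compact open subgroup.

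\begin{example}
Minimality is needed in Theorem~\ref{thm:isolation}. A hyperbolic element of $\Aut(T)$ generates a discrete separating cyclic subgroup, and no nontrivial power of it lies in an open almost polycyclic subgroup.\hfill\qed
\end{example}

\begin{example}
Theorem~\ref{thm:isolation} fails for finitely generated metabelian subgroups. Let $G=\Aut(T)\times\Aut(T)$ and $X=T\times T$, and let $h\colon X\to\Z$ be the sum of Busemann functions on the two factors. The lamplighter group $H=(\Z/2\Z)\wr\Z$ is a discrete subgroup of $G$ acting transitively on the Diestel--Leader graph $h^{-1}(0)$. The sets $\{h>t\}$ and $\{h<-t\}$ are connected and thick, so $H$ separates.

Suppose that $\partial A\cle h^{-1}(0)$ but $h^{-1}(0)\ncle\partial A$. For large $t$, some ball missing $\partial A$ joins the two sets above. Then $A$ or $A^*$ is thin. Thus $H$ is minimal. But every finite-index subgroup of $H$ contains an element which is hyperbolic on the first factor, and so normalizes no compact open subgroup of $G$.\hfill\qed
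\end{example}

\begin{example}
Theorems~\ref{thm:isolation} and~\ref{thm:main} both fail for Lie groups. A lattice $\Z^2$ in the group of upper unitriangular matrices of $\mathrm{PSL}_2(\mathbb{C})$ acts cocompactly on a horosphere in hyperbolic three-space. It coarsely separates that space, and its subgroups of infinite index do not. Yet $\mathrm{PSL}_2(\mathbb{C})$ is connected and noncompact, so it has no proper open subgroup and no compact open subgroup.\hfill\qed
\end{example}

\end{document}
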